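# Ising $n$-fold integrals as positive diagonals: nested polygons and the minimal number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-particle contributions $\tilde\chi^{(n)}$ to the susceptibility of the square lattice Ising model are known to be diagonals of rational functions, hence globally bounded. We show that $2^{-n}\tilde\chi^{(n)}(w)$ is a *counting series*: it enumerates families of $\lfloor n/2\rfloor$ nested self-avoiding polygons, decorated with walks. Its coefficients are therefore *non-negative integers*, without any rescaling. The same holds for every form factor of the anisotropic model. For each $n\ge2$ we write $2^{-n}\tilde\chi^{(n)}$ as the diagonal of a rational function of $n+1$ variables with non-negative integer Taylor coefficients, and we prove that *$n$ variables never suffice*. Finally, the full anisotropic susceptibility is algebraic modulo a power of a prime $p$ if and only if $p=2$.

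**AMS Classification scheme numbers:** 82B20, 05A15, 14D05, 11B85

## 1. Introduction

Wu, McCoy, Tracy and Barouch [1] wrote the susceptibility of the square lattice Ising model as an infinite sum of multiple integrals $\tilde\chi^{(n)}$. The full susceptibility has integer coefficients because it counts graphs. The individual integrals come from a spectral decomposition, which offers no such explanation. Yet in the variable $w=\sinh 2K/(2\cosh^2 2K)$ they also look like counting series:

$$\tfrac14\tilde\chi^{(2)}=w^4+20w^6+350w^8+\cdots,\qquad \tfrac18\tilde\chi^{(3)}=w^9+36w^{11}+4w^{12}+884w^{13}+\cdots \tag{1}$$

Bostan, Boukraa, Christol, Hassani and Maillard [2] explained part of this. They proved that $\tilde\chi^{(n)}$ is the diagonal of an algebraic function of $n$ variables, hence of a rational function of $2n$ variables. This gives integer coefficients after a rescaling of $w$. It gives neither the integrality of $2^{-n}\tilde\chi^{(n)}$ itself nor the signs of the coefficients.

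The number of variables has been studied since. Hassani, Maillard and Zenine [3] conjectured that it is governed by the highest power of the logarithm in the local solutions at the origin. Harder and Kramer-Miller [4] proved the corresponding lower bound. They also deduced from the work of Denef and Lipshitz [5] that passing from an algebraic to a rational function costs only one variable, so that $n+1$ variables suffice over $\mathbb Q$. A matching lower bound needs a logarithm of order $n-1$. For small $n$ this can be read off the computed differential equations [6]. In another direction, Guttmann and Maillard [7] found that the full isotropic susceptibility reduces to algebraic functions modulo small powers of $2$.

We prove three results.

- Theorem 1 identifies the objects that $2^{-n}\tilde\chi^{(n)}$ counts, for every $n$ and for anisotropic couplings.
- Theorem 2 gives a diagonal representation over the non-negative integers in $n+1$ variables, and shows that this number is minimal.
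- Theorem 3 determines the primes modulo which the full anisotropic susceptibility is algebraic.

The proof of Theorem 1 uses three known tools: the Pfaffian form of the integrand (Palmer and Tracy [8], see also [9]), Fomin's identity [10], and Kenyon's weighting of cycles by $SL_2$ holonomies [11, 12]. Relations between the Ising model and spanning forests are known for partition functions [13]. To our knowledge, the counting formula for the $n$-particle terms is new, and so is the positivity of their coefficients.

## 2. Recalls on diagonals and on the Ising integrals

### 2.1. Diagonals

The diagonal of a power series $\sum c_{m_0,\dots,m_d}\,t_0^{m_0}\cdots t_d^{m_d}$ is $\sum_m c_{m,\dots,m}\,w^m$. We call a rational function *integral* if it equals $P/Q$, where $P,Q$ have integer coefficients and $Q(0)=1$. We write $\mathrm{CT}$ for the constant term in the integration variables, and $\mathbb N=\{0,1,2,\dots\}$.

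### 2.2. The $n$-particle integrals

Let $K_1,K_2$ be the couplings. Put $(v_1,v_2)=(\tanh K_1,\tanh K_2)$ at high temperature and $(v_1,v_2)=(e^{-2K_2},e^{-2K_1})$ at low temperature. In both cases set

$$a=\frac{v_1(1-v_2^2)}{(1+v_1^2)(1+v_2^2)},\qquad b=\frac{v_2(1-v_1^2)}{(1+v_1^2)(1+v_2^2)}.$$

The isotropic model is $a=b=w$. Let $x=x(z)=b+\cdots$ be the small root of

$$a\,(z+1/z)+b\,(x+1/x)=1, \tag{2}$$

and let $y=\big(1-a(z+1/z)-2bx\big)^{-1}$. Both $x/b$ and $y$ belong to $\mathbb Z[z^{\pm1}][[a,b]]$.

Throughout the paper $k=\lfloor n/2\rfloor$. We write $x_i=x(z_i)$, $y_i=y(z_i)$, $Z=z_1\cdots z_n$, $X=x_1\cdots x_n$, and

$$\theta_{ij}=\frac{z_i-z_j}{1-x_ix_j},\qquad H_{ij}=-\frac ab\,\frac{x_ix_j}{z_iz_j}\,\theta_{ij}^2 .$$

The form factors at separation $(M,N)$, and their sum, are

$$F_n(M,N)=\frac{(ab)^k}{n!}\ \mathrm{CT}\Big(Z^MX^{|N|}\prod_i y_i\prod_{i<j}H_{ij}\Big),\qquad \Xi_n=\sum_{M,N\in\mathbb Z}F_n(M,N). \tag{3}$$

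The sum over $M$ restricts the integration to the subtorus $Z=1$. The sum over $N$ produces the factor $(1+X)/(1-X)$. The integrals of [2] are thus

$$\tilde\chi^{(n)}(w)=2^n\,w^{n-2k}\ \Xi_n(w,w). \tag{4}$$

By [9, equations (1.9), (1.10), (3.13)–(3.20)], the high and low temperature susceptibilities are

$$k_BT\chi_+=\Omega_+\sum_{k\ge0}4^k\,\Xi_{2k+1},\qquad k_BT\chi_-=\Omega_-\sum_{k\ge1}4^k\,\Xi_{2k}, \tag{5}$$

where

$$\Omega_-=\Big(1-\frac{16v_1^2v_2^2}{(1-v_1^2)^2(1-v_2^2)^2}\Big)^{1/4},\qquad \Omega_+=\frac{(1-v_1^2)(1-v_2^2)}{(1+v_1^2)(1+v_2^2)}\,\Omega_-$$

are algebraic units of $\mathbb Z[[v_1,v_2]]$.

## 3. The $\tilde\chi^{(n)}$'s count nested polygons

### 3.1. Nests and their weights

Give weight $a$ to the horizontal edges of $\mathbb Z^2$ and weight $b$ to the vertical ones. Let $g(u,u')$ be the generating function of all walks from $u$ to $u'$. Taking one residue in its Fourier integral gives

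$$g\big((i,j),(i',j')\big)=\mathrm{CT}\big(y\,z^{i'-i}x^{j'-j}\big)\qquad\text{for } j'\ge j. \tag{6}$$

For a finite subgraph $\mathcal C$ with vertices $u_1,\dots,u_m$, define

$$W(\mathcal C)=\Big(\prod_{\text{edges of }\mathcal C}\text{weight}\Big)\cdot\det\big(g(u_i,u_j)\big)_{1\le i,j\le m}.$$

This weight is itself a counting series. Indeed $g(u,u')-g(u,u_1)g(u_1,u')/g(u_1,u_1)$ counts the walks from $u$ to $u'$ that avoid $u_1$. By Gaussian elimination, the determinant therefore counts $m$-tuples of closed walks, the $j$-th being based at $u_j$ and avoiding $u_1,\dots,u_{j-1}$. In particular $W(\mathcal C)\in\mathbb N[[a,b]]$.

A *polygon* is a simple cycle of $\mathbb Z^2$. An *$n$-nest* $\mathcal N$ and its multiplicity $m(\mathcal N)$ are defined as follows.

- For $n=2k$, it consists of $k$ vertex-disjoint polygons, each inside the next. Its multiplicity is the square of the area of the innermost polygon.
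- For $n=2k+1$, it consists of $k$ such polygons together with an oriented self-avoiding walk, possibly a single vertex, strictly inside all of them. Its multiplicity is $1$.

**Theorem 1.** *For all $n\ge1$ and $M,N\in\mathbb Z$, the form factor $F_n(M,N)$ is the sum of $W(\mathcal N)$ over the following $n$-nests:*

- *for $n$ even, those whose innermost polygon encloses the faces with lower left corners $(0,0)$ and $(M,N)$;*
- *for $n$ odd, those whose walk goes from $(0,0)$ to $(M,N)$.*

*Consequently*

$$\Xi_n=\sum_{n\text{-nests up to translation}} m(\mathcal N)\,W(\mathcal N)\ \in\ \mathbb N[[a,b]], \tag{7}$$

*and $2^{-n}\tilde\chi^{(n)}(w)$ belongs to $w^{n^2}\big(1+w\,\mathbb N[[w]]\big)$.*

The leading term comes from the unique shortest nest, which is made of concentric squares. Its length is $4+12+\dots+(8k-4)=n^2$ for $n$ even, and $8+16+\dots+8k=n^2-1$ for $n$ odd. So $2^n$ is exactly the greatest common divisor of the coefficients of $\tilde\chi^{(n)}$.

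### 3.2. $\tilde\chi^{(2)}$ and $\tilde\chi^{(3)}$ as first examples

Take $a=b=w$. The determinant in $W(\mathcal C)$ is then $1+ew^2+O(w^4)$, where $e$ is the number of lattice edges meeting $\mathcal C$.

For $n=2$, the unit square meets $12$ edges, and each of the two dominoes has multiplicity $4$. This gives the coefficient $12+8=20$ in (1).

For $n=3$, the $2\times2$ square with its centre meets $24$ edges. A single vertex can be placed strictly inside a polygon of perimeter $10$ in $12$ ways. There are two positions in each of the two $2\times3$ rectangles, and one in each of the eight shapes obtained by removing a corner cell. This gives $24+12=36$. The coefficient $4$ counts the one-step walks strictly inside a $2\times3$ rectangle.

We now prove the theorem. Both sides of its first assertion are unchanged under $(M,N)\to(-M,-N)$, so we assume $N\ge0$. Put $O=(0,0)$ and $O'=(M,N)$.

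### 3.3. From the integral to a sum of minors

For $l\ge0$, call the edge from $(0,-l)$ to $(1,-l)$ *lower*, and the edge from $(M,N+1+l)$ to $(M+1,N+1+l)$ *upper*. To a set of $k$ lower edges we attach the list $I$ of their endpoints, edge by edge with the left endpoint first, followed by $O$ if $n$ is odd. To a set of $k$ upper edges we attach a list $J$ in the same way, using $O'$. We claim that

$$F_n(M,N)=a^{2k}\sum_{I,J}\det\big(g(u,u')\big)_{u\in I,\,u'\in J}. \tag{8}$$

For $u=(u^1,u^2)$ put $f_i(u)=z_i^{u^1}x_i^{u^2}$. No point of $J$ lies below a point of $I$. Hence (6) and Andréief's identity give

$$\det\big(g(u,u')\big)=\frac1{n!}\,\mathrm{CT}\Big(\prod_iy_i\cdot\det\big(f_i(u)^{-1}\big)_{u\in I}\cdot\det\big(f_i(u')\big)_{u'\in J}\Big).$$

The sums over $I$ and over $J$ converge formally, since $b$ divides $x_i$. Each is a Pfaffian, as one sees by expanding the $k$-th exterior power of a sum of decomposable $2$-forms, one for each edge. Summing the geometric series in $l$, the two Pfaffians have entries

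$$\frac{\theta_{ij}}{z_iz_j}\qquad\text{and}\qquad-\theta_{ij}\,(z_iz_j)^M(x_ix_j)^{N+1}.$$

For $n$ odd they are bordered by the last columns $(1)_i$ and $(z_i^Mx_i^N)_i$ respectively. Their product is $(-1)^kZ^{M-1}X^{N+1}\,\Theta_n$, where

$$\Theta_n=\mathrm{Pf}(\theta)^2\quad(n\text{ even}),\qquad \Theta_n=\mathrm{Pf}[\theta\,|\,z]\cdot\mathrm{Pf}[\theta\,|\,1/x]\quad(n\text{ odd}).$$

Here $[\theta\,|\,c]$ is the antisymmetric matrix $\theta$ bordered by the last column $(c_i)$. We show in Appendix A that

$$(-1)^k\,\frac XZ\ \Theta_n=\Big(\frac ba\Big)^k\prod_{i<j}H_{ij}. \tag{9}$$

Comparison with (3) proves (8).

### 3.4. From minors to nests

Fomin's identity [10] can be written as

$$\det\big(g(I_i,J_j)\big)=\sum_{\sigma\in S_n}\mathrm{sgn}(\sigma)\sum_\omega W(\omega), \tag{10}$$

where $\omega$ runs over the unions of $n$ vertex-disjoint self-avoiding walks from $I_i$ to $J_{\sigma(i)}$.

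Let us recall why. In a finite box with weighted adjacency matrix $A$, add an arc of weight $\xi_i$ from $J_i$ to $I_i$ for each $i$. This multiplies $\det(1-A)$ by $\det\big(\delta_{ij}-\xi_j\,g(I_i,J_j)\big)$. Expand the new determinant in disjoint cycles and extract the coefficient of $\xi_1\cdots\xi_n$. The cycles avoiding $\omega$ contribute the principal minor of $1-A$ complementary to $\omega$, and Jacobi's identity for complementary minors gives (10). Each coefficient stabilises as the box grows.

Insert (10) in (8), and add to $\omega$ the $2k$ chosen edges, which we call *marked*. This absorbs the factor $a^{2k}$ and adds no vertex. The result is a graph $\mathcal C$ made of disjoint polygons and, for $n$ odd, one further self-avoiding walk from $O$ to $O'$. For a given $\mathcal C$, the markings that occur are exactly those with $2k$ edges in total such that:

- on each polygon, the marked edges form a non-empty set and are alternately upper and lower;
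- on the walk, they form a possibly empty sequence upper, lower, ..., upper, lower.

**The signs.** Orient each polygon, and orient the walk from $O$ to $O'$. Put $\varepsilon(e)=1$ if the horizontal edge $e$ is traversed from left to right, and $\varepsilon(e)=-1$ otherwise. Listing the endpoints of each marked edge in the order of traversal changes the sign of $\sigma$ by $\prod\varepsilon(e)$. Permuting whole edges, or moving $O$ or $O'$ past them, does not change it. With the lists arranged in the order of traversal, $\sigma$ is a cycle of even length on each polygon and is the identity on the walk. Therefore

$$\mathrm{sgn}(\sigma)=(-1)^{\#\text{polygons}}\prod_{e\text{ marked}}\varepsilon(e).$$

**The sum over markings.** Put

$$U=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad U'=\begin{pmatrix}1&0\\ \lambda&1\end{pmatrix}.$$

For an oriented path, let $\rho$ be the product, from left to right in the order of traversal, of $U^{\varepsilon(e)}$ for its lower edges and $U'^{\,\varepsilon(e)}$ for its upper edges. Since $(U-1)^2=(U'-1)^2=0$, only alternating choices of edges survive when this product is expanded. Thus

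$$F_n(M,N)=[\lambda^{2k}]\ \sum_{\mathcal C}W(\mathcal C)\ \rho(\text{walk})_{22}\prod_{\text{polygons}}\big(2-\mathrm{Tr}\,\rho(\text{polygon})\big), \tag{11}$$

the factor $\rho(\text{walk})_{22}$ being absent for $n$ even.

**Planarity.** The lower edges are those crossing the downward ray from $o=(\frac12,\frac13)$. The upper edges are those crossing the upward ray from $o'=(M+\frac12,N+\frac23)$. These rays are disjoint, so $\rho$ extends to paths in the plane and is invariant under homotopy in $\mathbb R^2\setminus\{o,o'\}$.

A simple closed curve enclosing at most one of $o,o'$ is freely homotopic to a point or to a small circle. Its matrix $\rho$ is then unipotent, and $2-\mathrm{Tr}\,\rho=0$. A simple closed curve enclosing both points is freely homotopic to a large circle, and

$$2-\mathrm{Tr}\,\rho=2-\mathrm{Tr}\big(UU'^{-1}\big)=\lambda^2. \tag{12}$$

Now let $\rho$ be the matrix of the walk. Extend the walk by the segments $oO$ and $O'o'$ to a simple arc. The boundary of a thin neighbourhood of this arc is a simple closed curve around both points, with matrix $U\rho\,U'^{-1}\rho^{-1}$. The trace of this matrix is $2-\lambda^2\rho_{22}^2$, so $\rho_{22}^2=1$ by (12). As $\rho_{22}$ is a polynomial in $\lambda$ with constant term $1$, it equals $1$.

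The graphs that contribute to (11) are therefore those with exactly $k$ polygons, all enclosing $o$ and $o'$, and each contributes $W(\mathcal C)$. Disjoint polygons around a common point are nested. A polygon disjoint from the walk encloses $o$ and $o'$ if and only if it encloses the walk. These graphs are thus the nests of Theorem 1. Summing over $(M,N)$ gives (7), since the squared area counts the ordered pairs of enclosed faces. $\square$

## 4. The $\tilde\chi^{(n)}$'s are positive diagonals in $n+1$ variables

The case $n=1$ is rational: $\tilde\chi^{(1)}/2=w/(1-4w)$. For all other $n$ we have the following.

**Theorem 2.** *Let $n\ge2$.*

*(i) The series $2^{-n}\tilde\chi^{(n)}(w)$ is the diagonal of an integral rational function of $n+1$ variables whose Taylor coefficients are all non-negative integers.*

*(ii) It is not the diagonal of any rational function of $n$ or fewer variables, even with complex coefficients.*

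We prove (i) here and (ii) in Section 5. In both sections $a=b=w$.

### 4.1. Removing the factorial

Put $c_i=z_i+1/z_i$, $r_i=w/x_i$ and $R=r_1\cdots r_n$. Then $r_i=1-wc_i+O(w^2)$ is a root of

$$r^2-(1-wc_i)\,r+w^2=0, \tag{13}$$

and the other root is $w^2/r_i$. Define

$$S(r_1,\dots,r_n)=\frac{R+w^n}{R-w^n}\cdot\frac{R^n}{\prod_{i,j=1}^n(r_ir_j-w^2)}.$$

By (3) and (4), the series $2^{-n}\tilde\chi^{(n)}$ is $w^{n^2}/n!$ times the constant term, on $Z=1$, of $S\prod_{i\ne j}(1-z_i/z_j)$. The Vandermonde determinant gives Weyl's identity

$$\prod_{i\ne j}(1-z_i/z_j)=\sum_{\sigma\in S_n}\ \prod_{i<j}\big(1-z_{\sigma(i)}/z_{\sigma(j)}\big). \tag{14}$$

Both $S$ and the Haar measure of the torus $Z=1$ are symmetric, so the $n!$ terms contribute equally. Hence, with $z_n=1/(z_1\cdots z_{n-1})$,

$$2^{-n}\tilde\chi^{(n)}=w^{n^2}\ \mathrm{CT}\Big(S(r_1,\dots,r_n)\prod_{i<j}(1-z_i/z_j)\Big). \tag{15}$$

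### 4.2. Removing all the square roots with one variable

We use the residue method of Furstenberg [14] and of Denef and Lipshitz [5], in a form that preserves integrality. Let $\epsilon$ run over the $2^n$ ways of choosing one root $r_i^\epsilon$ of each equation (13). Put $R^\epsilon=\prod_ir_i^\epsilon$ and

$$\Pi(T)=\prod_\epsilon(T-R^\epsilon),\qquad A_i(T)=\sum_\epsilon r_i^\epsilon\,\frac{\Pi(T)}{T-R^\epsilon}.$$

These polynomials are symmetric in each pair of roots, so they belong to $\mathbb Z[w,c_1,\dots,c_n,T]$. Moreover $r_i=A_i(R)/\Pi'(R)$.

Substitute $T=1-w\sum_ic_i+w\tau$. Then $T-R=w\tau+O(w^2)$, while every other $R^\epsilon$ is $O(w^2)$. It follows that $\Pi(T)/(w\tau)$, $\Pi'(T)$ and the $A_i(T)$ are polynomials in $w$, Laurent in the other variables, with integer coefficients and congruent to $1$ modulo $w$.

For small $w\neq0$ and $|z_i|=1$, the only zero of $\Pi$ in the disc $|\tau|\le1$ is the simple zero $T=R$, and $S(A_1/\Pi',\dots,A_n/\Pi')$ is holomorphic in that disc. The residue theorem turns (15) into

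$$2^{-n}\tilde\chi^{(n)}=\mathrm{CT}_{z_1,\dots,z_{n-1},\tau}\left(w^{n^2}\,\frac{w\tau\,\Pi'}{\Pi}\ S\Big(\frac{A_1}{\Pi'},\dots,\frac{A_n}{\Pi'}\Big)\prod_{i<j}(1-z_i/z_j)\right). \tag{16}$$

The integrand has the form $P/Q$, with $P,Q\in\mathbb Z[w,z_1^{\pm1},\dots,z_{n-1}^{\pm1},\tau^{\pm1}]$, $P\equiv0$ and $Q\equiv1$ modulo $w$.

### 4.3. The positive rational function

Substitute $(z_1,\dots,z_{n-1},\tau)=(t_1,\dots,t_n)$ and $w=t_0(t_1\cdots t_n)^D$. For a large integer $D$, the function $P/Q$ becomes integral. The coefficient of $w^m$ in (16) is its coefficient of $t_0^m(t_1\cdots t_n)^{Dm}$.

Multiply $P$ and $Q$ by all the $Q(t_0,\zeta_1t_1,\dots,\zeta_nt_n)$, where the $\zeta_i$ are $D$-th roots of unity, not all equal to $1$. The coefficients remain integers, and the denominator now involves only $t_0,t_1^D,\dots,t_n^D$. Keep in the numerator only the monomials in these quantities, and rename $t_i^D$ as $t_i$ for $i\ge1$. We obtain an integral rational function with diagonal $2^{-n}\tilde\chi^{(n)}$.

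Its Taylor coefficients are bounded in absolute value by $C^{1+m_0+\dots+m_n}$ for some integer $C$. Add to it

$$\frac{C}{(1-Ct_0)\cdots(1-Ct_n)}-\frac{C}{1-C^{n+1}t_0\cdots t_n}.$$

This leaves the diagonal unchanged and makes every off-diagonal coefficient non-negative. The diagonal coefficients are non-negative by Theorem 1. This proves (i).

## 5. Fewer variables are impossible

### 5.1. Logarithms versus number of variables

We use the bound of Harder and Kramer-Miller [4] in the following form. *If $f$ is the diagonal of a rational function of $d+1\ge2$ variables, then near any point $w_0$ every branch of $f$ is a polynomial of degree at most $d-1$ in $\log(w-w_0)$, whose coefficients are meromorphic in a root of $w-w_0$.*

In [4] this is stated at $w_0=0$. We recall the argument, which applies at every point. By Cauchy's formula, the diagonal of $P/Q$ is a period of a $d$-form on the variety $\{t_0\cdots t_d=w,\ Q\neq0\}$. For generic $w$, write this variety as the complement of a normal crossing divisor $Y$ in a smooth projective variety $V$. By Deligne's open local monodromy theorem [15, Theorem 14.3], the Gauss–Manin connection on its $H^d$ is regular and quasi-unipotent at every point. The sizes of its Jordan blocks are at most the number of indices $j$ with $H^{d-j}(V,\Omega^j(\log Y))\ne0$. Since $V$ is rational, $H^d(V,\mathcal O)=0$, so this number is at most $d$.

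We apply the bound at the critical point $w_0=1/4$. We will show that, for every $n\ge2$, there is a constant $C_n$ such that

$$\tilde\chi^{(n)}(w)=\frac{C_n}{1-4w}-\frac1{8\,(n-1)!}\Big(\frac{L}{2\pi}\Big)^{n-1}+O(L^{n-2}),\qquad L=\log\frac1{1-4w}, \tag{17}$$

as $w\to1/4$ from below. For $n=2$ the logarithmic term is $-L/(16\pi)$, in agreement with the closed form [9, (1.13)].

By (17), the function $\tilde\chi^{(n)}-C_n/(1-4w)$ is asymptotic to a non-zero multiple of $L^{n-1}$. So $\tilde\chi^{(n)}$ is not rational, and the bound forces $d\ge n$. This is Theorem 2(ii). It remains to prove (17).

### 5.2. The integral in gap variables

Appendix B parametrises the curve (2) by functions $z(t)=e^{i\phi(t)}$ and $x(t)=e^{-\gamma(t)}$ of $t\in\mathbb C^*/q^{\mathbb Z}$, where $1-4w=8q+O(q^2)$. We need the following properties.

For $t>0$, the functions $\phi$ and $\gamma$ are real, $\gamma>0$, and

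$$\phi(t/q)=\phi(t)+2\pi,\qquad \phi(q/t)=-\phi(t),\qquad t\,\phi'(t)=\kappa\sinh\gamma(t),\qquad\kappa=1+O(q). \tag{18}$$

For $q<t<1$, with $e_l=(4/l)\cos(l\pi/4)$ and sums over odd $l\ge1$,

$$\gamma(t)=\sum_le_l\,\frac{t^l+(q/t)^l}{1-q^l},\qquad\phi(t)=\sum_l(-1)^{(l-1)/2}e_l\,\frac{t^l-(q/t)^l}{1-q^l}. \tag{19}$$

Finally,

$$H_{ij}=\eta(t_i/t_j),\qquad\eta(s)=\prod_{l\ge0}\Big(\frac{1-q^ls}{1+q^ls}\cdot\frac{1-q^{l+1}/s}{1+q^{l+1}/s}\Big)^2. \tag{20}$$

Write $\phi_j=\phi(t_j)$ and $\gamma_j=\gamma(t_j)$, and note that $2wy_j=1/\sinh\gamma_j$. A fundamental domain for $S_n$ on the torus $Z=1$ is the alcove

$$\phi_1<\dots<\phi_n<\phi_1+2\pi,\qquad\phi_1+\dots+\phi_n=0.$$

Introduce the gaps $s_j=t_j/t_{j+1}$ for $j<n$, and $s_n=qt_n/t_1$. Since $\phi$ increases from $-\infty$ to $+\infty$, the gaps and the condition $\sum\phi_j=0$ determine the $t_j$ uniquely. So the alcove is identified with

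$$\Sigma=\{s\in(0,1)^n:\ s_1\cdots s_n=q\}.$$

Write the constraint as $\delta(\sum\phi_j)$ and integrate over the common scale of the $t_j$, using (18). With $d\mu=\prod_{j<n}ds_j/s_j$, we get

$$\tilde\chi^{(n)}=\Big(\frac{\kappa}{2\pi}\Big)^{n-1}\int_\Sigma\Phi\,d\mu,\qquad\Phi=\frac{\coth\big(\frac12\sum_j\gamma_j\big)}{\sum_j\sinh\gamma_j}\ \prod_{i<j}\eta(t_i/t_j). \tag{21}$$

In logarithmic coordinates $\Sigma$ is a simplex of side $\log(1/q)=L+O(1)$. Hence

$$\mu(\Sigma)=\frac{L^{n-1}}{(n-1)!}+O(L^{n-2}),\qquad\int_\Sigma s_j\,d\mu=O(L^{n-2})\quad(1\le j\le n). \tag{22}$$

### 5.3. The highest logarithm

We split $\Sigma$ at $s_n=\delta$, where $\delta>0$ is small and independent of $q$.

**The region $s_n\ge\delta$.** Here $t_n\ge\sqrt\delta$ or $q/t_1\ge\sqrt\delta$. So one of $\phi_n$ and $-\phi_1$ is at least $\phi(\sqrt\delta)$, which has a positive limit as $q\to0$. On the alcove $|\phi_j|\le2\pi(n-1)/n$, and (2) gives $\cosh\gamma_j\ge2-\cos\phi_j$. Thus one of the $\gamma_j$ is bounded away from zero. Since $0\le\eta\le1$, the function $\Phi$ is bounded. By (22), this region has measure $O(L^{n-2})$ and contributes $O(L^{n-2})$.

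**The region $s_n<\delta$.** Regard $s_1,\dots,s_n$ as independent variables, with $q$ their product. Put $s_n=\epsilon^2$ and $t_n=\epsilon h$. Then

$$t_j=\epsilon\,h\,s_j\cdots s_{n-1},\qquad q/t_j=\epsilon\,h^{-1}s_1\cdots s_{j-1}.$$

Only odd powers occur in (19). So $\phi_j/\epsilon$ and $\gamma_j/\epsilon$ are analytic in $(h,s)$ when $h$ stays in a compact subset of $(0,\infty)$, the gaps are bounded and $s_n$ is small. At $s_n=0$ the equation $\sum\phi_j/\epsilon=0$ reads

$$h\sum_{j=1}^ns_j\cdots s_{n-1}=h^{-1}\sum_{j=1}^ns_1\cdots s_{j-1}.$$

On $[0,1]^{n-1}$ both sums lie in $[1,n]$. There is thus a unique positive root $h$, and it is simple. By the implicit function theorem and compactness, $h$ is an analytic function of $s$ near $[0,1]^{n-1}\times[0,\delta]$ if $\delta$ is small enough. Also $\sum\gamma_j/\epsilon$ does not vanish there.

For $i<j$, both $t_i/t_j=s_i\cdots s_{j-1}$ and $qt_j/t_i$ are monomials in $s$, so the factors $\eta$ are analytic too. We conclude that $s_n\Phi$ is analytic near $[0,1]^{n-1}\times[0,\delta]$, and we write

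$$\Phi=\frac{\Phi_0(s_1,\dots,s_{n-1})}{s_n}+\Phi_1(s),$$

with $\Phi_0$ and $\Phi_1$ analytic.

On $\Sigma$ we have $d\mu/s_n=ds_1\cdots ds_{n-1}/q$. The condition $s_n<\delta$ removes from the unit cube the set $s_1\cdots s_{n-1}\le q/\delta$, whose volume is $O(qL^{n-2})$. The first term therefore contributes

$$\frac1q\int_{[0,1]^{n-1}}\Phi_0\,ds_1\cdots ds_{n-1}+O(L^{n-2}).$$

Since $\Phi_1(s)-\Phi_1(0)=O(\sum s_j)$, the second term contributes $\Phi_1(0)\,L^{n-1}/(n-1)!+O(L^{n-2})$, by (22).

**The value of $\Phi_1(0)$.** Set $s_1=\dots=s_{n-1}=0$ and $s_n=s=\epsilon^2$. Among the quantities $t_j$ and $q/t_j$, only $t_n$ and $q/t_1$ remain non-zero. So $h=1$, and all the $\gamma_j$ vanish except $\gamma_1=\gamma_n=-\log x_0(\epsilon)$, with $x_0$ as in Appendix B. This gives

$$\cosh\gamma_1=\frac{1+4s+s^2}{1+s^2},\qquad\sinh\gamma_1=\frac{2\sqrt2\,\epsilon\,(1+s)}{1+s^2}.$$

All the factors $\eta$ equal $1$, except the one for the pair $(1,n)$, which is $(1-s)^2/(1+s)^2$. Therefore

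$$\Phi=\frac{(1+4s+s^2)(1+s^2)(1-s)^2}{16\,s\,(1+s)^4}=\frac1{16s}-\frac18+O(s),$$

and $\Phi_1(0)=-1/8$ for every $n\ge2$. Since $\kappa^{n-1}/q=8/(1-4w)+O(1)$, formula (17) follows from (21). This completes the proof of Theorem 2. $\square$

**Remark:** A diagonal of an algebraic function of $n-1$ variables is a diagonal of a rational function of $n$ variables [4, 5]. So the $n$ variables of the algebraic representation in [2] cannot be reduced either.

## 6. The full susceptibility modulo prime powers

Call a series in $\mathbb Z[[v_1,v_2]]$ *algebraic modulo $p^m$* if it is congruent modulo $p^m$ to an algebraic series in $\mathbb Z_p[[v_1,v_2]]$. Each term of (5) has this property for every $p^m$, as we check below. For the infinite sums the answer depends on $p$.

**Theorem 3.** *Let $p$ be a prime and $m\ge1$. Each of the series $k_BT\chi_\pm(v_1,v_2)$ is algebraic modulo $p^m$ if and only if $p=2$. For odd $p$, their reductions are transcendental over $\mathbb F_p(v_1,v_2)$.*

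### 6.1. The prime $2$

This is the anisotropic form of the phenomenon found in [7]. Remove $1/n!$ from $\Xi_n$ by (14). In the resulting integrand on $Z=1$, substitute $z_i=t_i$ for $i<n$ and $a=t_0\cdots t_{n-1}$. The quantities $az_i^{\pm1}$, and $az_i/z_j$ for $i<j$, all become monomials. So the integrand becomes an algebraic series in $\mathbb Z[[t_0,\dots,t_{n-1},b]]$, and $\Xi_n$ is its diagonal with respect to the $t_i$.

By Denef and Lipshitz [5], every partial diagonal of an algebraic series over $\mathbb Z_p$ is algebraic modulo $p^m$. Modulo $2^m$ the sums (5) are finite, which settles the case $p=2$.

### 6.2. Odd primes

Guttmann and Enting [16] observed that the coefficients of the anisotropic expansion acquire poles at more and more roots of unity (see also [9]). We show that these poles survive reduction modulo $p$.

Put $a=v/(1+v^2)$ and

$$\ell(z)=\frac1{1-a(z+1/z)}=\frac{1+v^2}{(1-vz)(1-v/z)}.$$

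Then $x=b\ell+O(b^3)$ and $y=\ell+O(b^2)$. All their coefficients in $b$ are integer polynomials in $\ell$.

**Location of the poles.** By (3), each coefficient of $\Xi_n$ in $b$ is a finite $\mathbb Z[a]$-linear combination of sums

$$\sum_{M\in\mathbb Z}\ \prod_{i=1}^n\ [z^{M+m_i}]\,\ell^{\,e_i},\qquad e_i\ge1.$$

Let $\mathcal A=\mathbb Z[v^{\pm1},(1-v^4)^{-1}]$. By partial fractions in $z$, for $j\ge0$ the coefficient $[z^{\pm j}]\ell^e$ is $v^j$ times a fixed $\mathcal A$-linear combination of the $\binom ji$ with $i<e$. A product of integer-valued polynomials is an integer combination of binomial coefficients, and $\sum_{M\ge0}\binom Miv^{nM}=v^{ni}/(1-v^n)^{i+1}$. Apply this to the two tails of the sum over $M$. It shows that *every coefficient of $\Xi_n$ in $b$ lies in $\mathcal A[(1-v^n)^{-1}]$.*

**The first coefficient.** The lowest power of $b$ in $\Xi_n$ has exponent $d_n=k+\binom n2=\lfloor n^2/2\rfloor$, and comes from $N=0$. Its coefficient is

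$$a^{d_n}\sum_{M\in\mathbb Z}\frac1{n!}\,\mathrm{CT}\Big(Z^M\prod_{i\ne j}(1-z_i/z_j)\prod_i\ell(z_i)^n\Big).$$

Expand $\prod_i(1-vz_i^{\pm1})^{-n}$ in Schur functions by Cauchy's identity. By orthogonality, the term of index $M$ in the sum is

$$(1+v^2)^{n^2}\,v^{n|M|}\sum_\nu s_\nu(v,\dots,v)^2=\Big(\frac{1+v^2}{1-v^2}\Big)^{n^2}v^{n|M|}.$$

Therefore

$$[b^{d_n}]\ \Xi_n=a^{d_n}\Big(\frac{1+v^2}{1-v^2}\Big)^{n^2}\ \frac{1+v^n}{1-v^n}. \tag{23}$$

Let $p$ be odd, and let $G=\sum_jG_j(v)\,b^j$ be the reduction modulo $p$ of one of the two sums in (5). Take $n>4$ of the right parity and prime to $p$, and a primitive $n$-th root of unity $\zeta\in\overline{\mathbb F}_p$. The terms of index larger than $n$ do not contribute to $G_{d_n}$. Those of smaller index are regular at $\zeta$. The term of index $n$ has a pole at $\zeta$ by (23), because $4^k(1+\zeta^n)\ne0$. So *the rational functions $G_j$ have infinitely many poles in total.*

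**End of the proof.** Suppose that the reduction of $k_BT\chi_\pm$ is algebraic over $\mathbb F_p(v_1,v_2)$. This field is algebraic over $\mathbb F_p(a,b)$, and $\Omega_\pm$ is an algebraic unit. So $P(v,b,G)=0$ for some irreducible $P\in\mathbb F_p[v,b,Y]$.

We have $\partial_YP\ne0$. Otherwise, differentiating the equation would show that $\partial_vP$ and $\partial_bP$ vanish at $G$. They would then be multiples of $P$, hence zero, and $P$ would be a $p$-th power. Thus $\partial_YP(v,b,G)=B(v)\,b^{\,e}+\cdots$ for some $e\ge0$ and some non-zero $B\in\mathbb F_p(v)$.

We conclude by Eisenstein's argument. For $j>e$, the coefficient of $b^{j+e}$ in $P(v,b,G)=0$ expresses $BG_j$ as a polynomial in $v,G_0,\dots,G_{j-1}$. Every finite pole of every $G_j$ is therefore a zero of $B$ or a pole of one of $G_0,\dots,G_e$. These form a finite set, which is a contradiction. $\square$

## 7. Conclusion

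The integers in the expansion of $2^{-n}\tilde\chi^{(n)}$ count nests of polygons. The exponent $n^2$ is given by the shortest nest, and the factor $2^n$ is exact. For $n\ge2$ these series are diagonals over the non-negative integers in $n+1$ variables, and they are not diagonals of rational functions in fewer variables.

Two questions are not settled here. First, the proof of Theorem 3 uses both couplings. We expect the isotropic susceptibility to be transcendental modulo every odd prime as well, but we have not proved it. Second, the rational function of Theorem 2 has non-negative coefficients, but its construction uses subtraction. We do not know whether it can be chosen $\mathbb N$-rational in the sense of Garrabrant and Pak [17].

## Appendix A. The Pfaffian identity

For generic $a,b$, equation (2) defines a smooth curve in $\mathbb P^1\times\mathbb P^1$. For $2l$ points $\mathsf p_i=(z_i,x_i)$ on it, we claim that

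$$\mathrm{Pf}(\theta)=\Big(\frac ab\Big)^{l(l-1)}\Big(\frac XZ\Big)^{l-1}\prod_{i<j}\theta_{ij}. \tag{A.1}$$

This is an algebraic form of the elliptic Pfaffian identity of [8]. We include a proof because the constants matter.

Write $\bar{\mathsf p}=(1/z,1/x)$ and $E=(0,\infty)$. The divisors of $z$ and $x$ are $(0,0)+E-\bar E-(\infty,\infty)$ and $(0,0)+\bar E-E-(\infty,\infty)$. As functions of $\mathsf p_1$, the other points being generic,

$$\mathrm{div}\,\theta_{1j}=\mathsf p_j-\bar{\mathsf p}_j+E-\bar E,\qquad\mathrm{div}(x_1/z_1)=2\bar E-2E.$$

So the right side of (A.1) has divisor $\sum_{j>1}(\mathsf p_j-\bar{\mathsf p}_j)+E-\bar E$. The left side is a linear combination of the $\theta_{1j}$, and it vanishes when $\mathsf p_1=\mathsf p_j$. The left side divided by the right side thus has no pole. It is independent of $\mathsf p_1$, and by symmetry it is constant.

Now let $\mathsf p_1\to\bar{\mathsf p}_2$ and compare the coefficients of the pole $\theta_{12}$. For $j\ge3$, equation (2) gives $\theta_{1j}\theta_{2j}\to-(b/a)\,z_j/x_j$. Hence the constant for $l$ equals the constant for $l-1$. It equals $1$ for $l=1$, which proves (A.1).

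For $n=2k+1$, apply (A.1) with one additional point $(z,x)$. As this point tends to $(0,0)$, we have $x/z\to-b/a$ and $\theta_{i,n+1}\to z_i$. As it tends to $(\infty,\infty)$, we have $x/z\to-a/b$ and $\theta_{i,n+1}\to-b/(ax_i)$. These limits give

$$\frac{\mathrm{Pf}[\theta\,|\,z]}{Z}=X\,\mathrm{Pf}[\theta\,|\,1/x]=(-1)^k\Big(\frac ab\Big)^{k^2}\Big(\frac XZ\Big)^k\prod_{i<j}\theta_{ij}. \tag{A.2}$$

Since $\prod H_{ij}=(-a/b)^{n(n-1)/2}(X/Z)^{n-1}\prod\theta_{ij}^2$, identity (9) follows from (A.1) for even $n$ and from (A.2) for odd $n$.

## Appendix B. Uniformisation near the critical point

This is the usual elliptic parametrisation (see [9]), written with the nome that vanishes at criticality. For small $q>0$, put

$$x_0(t)=\frac{1-\sqrt2\,t+t^2}{1+\sqrt2\,t+t^2},\qquad x(t)=\prod_{l\in\mathbb Z}x_0(q^lt),\qquad z(t)=x(-it).$$

The functions $x$ and $z$ are elliptic of degree two on $\mathbb C^*/q^{\mathbb Z}$. The zeros and poles of each are the four points $t^4=-1$. They satisfy

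$$x(1/t)=x(t),\qquad z(-1/t)=z(t),\qquad x(-t)=1/x(t),\qquad z(-t)=1/z(t).$$

For $t>0$ we have $0<x<1$ and $|z|=1$. Expanding the logarithms gives (19), with the branch of $\phi$ fixed by $\phi(\sqrt q)=0$. The argument $2\arg(1-t^2+i\sqrt2\,t)$ of $x_0(-it)$ increases from $0$ to $2\pi$ on $(0,\infty)$. Together with $z(q/t)=1/z(t)$, this gives the first two relations in (18).

**The curve.** The function $z+1/z+x+1/x$ is invariant under $t\to it$. It is thus an elliptic function of $t^4$ with at most one simple pole, hence a constant $1/w$. Evaluating it at $t=\sqrt q$ by (19) gives a convergent series $1/w=4+32q+O(q^2)$.

**The differential.** The function $1/x-x$ has four simple poles. Its zeros are therefore exactly the four fixed points of $t\to-1/t$. The function $tz'/z$ has the same poles and vanishes at these fixed points. The ratio of the two is constant, which means that $t\phi'=\kappa\sinh\gamma$. Evaluating at $t=\sqrt q$ gives $\kappa=1+O(q)$.

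**The kernel.** Subtracting equation (2) at two points gives

$$H_{12}=\frac{(z_1-z_2)(x_1-x_2)}{(1-z_1z_2)(1-x_1x_2)}.$$

As functions of $t_1$, the factors of the numerator vanish at $\{t_2,-1/t_2\}$ and $\{t_2,1/t_2\}$. Those of the denominator vanish at $\{-t_2,1/t_2\}$ and $\{-t_2,-1/t_2\}$. Their poles cancel. So $H_{12}$ has a double zero at $t_2$, a double pole at $-t_2$, and no other zero or pole, as does $\eta(t_1/t_2)$. The substitution $t_1\to-t_1$ inverts both functions, so their ratio is $\pm1$. Both are non-negative for $t_1,t_2>0$, which proves (20).

## References

[1] Wu T T, McCoy B M, Tracy C A and Barouch E 1976 Spin-spin correlation functions for the two-dimensional Ising model: exact theory in the scaling region *Phys. Rev. B* **13** 316–374

[2] Bostan A, Boukraa S, Christol G, Hassani S and Maillard J-M 2012 Ising $n$-fold integrals as diagonals of rational functions and integrality of series expansions: integrality versus modularity, arXiv:1211.6031

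[3] Hassani S, Maillard J-M and Zenine N 2025 On the diagonals of rational functions: the minimal number of variables (unabridged version), arXiv:2502.05543

[4] Harder A and Kramer-Miller J 2025 The diagonal and Hadamard grade of hypergeometric functions, arXiv:2504.10354

[5] Denef J and Lipshitz L 1987 Algebraic power series and diagonals *J. Number Theory* **26** 46–67

[6] Zenine N, Boukraa S, Hassani S and Maillard J-M 2005 Square lattice Ising model susceptibility: connection matrices and singular behaviour of $\chi^{(3)}$ and $\chi^{(4)}$ *J. Phys. A* **38** 9439–9474

[7] Guttmann A J and Maillard J-M 2015 Automata and the susceptibility of the square lattice Ising model modulo powers of primes, arXiv:1507.02872

[8] Palmer J and Tracy C 1981 Two-dimensional Ising correlations: convergence of the scaling limit *Adv. Appl. Math.* **2** 329–388

[9] Orrick W P, Nickel B, Guttmann A J and Perk J H H 2001 The susceptibility of the square lattice Ising model: new developments *J. Stat. Phys.* **102** 795–841, arXiv:cond-mat/0103074

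[10] Fomin S 2001 Loop-erased walks and total positivity *Trans. Amer. Math. Soc.* **353** 3563–3583

[11] Kenyon R 2011 Spanning forests and the vector bundle Laplacian *Ann. Probab.* **39** 1983–2017

[12] Kenyon R W and Wilson D B 2015 Spanning trees of graphs on surfaces and the intensity of loop-erased random walk on planar graphs *J. Amer. Math. Soc.* **28** 985–1030

[13] Boutillier C, de Tilière B and Raschel K 2019 The $Z$-invariant Ising model via dimers *Probab. Theory Related Fields* **174** 235–305

[14] Furstenberg H 1967 Algebraic functions over finite fields *J. Algebra* **7** 271–277

[15] Katz N M 1970 Nilpotent connections and the monodromy theorem: applications of a result of Turrittin *Publ. Math. IHÉS* **39** 175–232

[16] Guttmann A J and Enting I G 1996 Solvability of some statistical mechanical systems *Phys. Rev. Lett.* **76** 344–347

[17] Garrabrant S and Pak I 2014 Counting with irrational tiles, arXiv:1407.8222
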